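\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newtheorem{problem}{\underline{Problem}}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\theremark}{\arabic{section}.\arabic{remark}}
\renewcommand{\theproblem}{\arabic{section}.\arabic{problem}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On Ergodic Sum Capacity of Fading Cognitive Channels: An Elementary Proof That Dynamic TDMA Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of a theorem of Zhang, Cui, and Liang on the fading cognitive multiple-access channel (C-MAC). Under long-term transmit-power and interference-power constraints, the ergodic sum capacity is achieved by dynamic time-division multiple access (D-TDMA), with the user and its power determined by the optimal dual variables. The proof uses only the inequality $\log x\le x-1$ and Fatou's lemma. It needs neither a strong duality theorem nor the Karush-Kuhn-Tucker conditions, and it also shows that the optimal policy exists and is unique. The same argument is then applied to the C-MAC with short-term constraints and to the fading cognitive broadcast channel (C-BC), which recovers the other four theorems of those authors.
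\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{pectrum} sharing lets a cognitive radio (CR) network use the band of a primary network as long as each primary receiver sees little interference. Over fading channels, the CR network must then decide who transmits, and how strongly, as the gains change. Its limits on transmit power and on interference power may be long-term (LT), holding on average, or short-term (ST), holding at every fading state. A basic question is whether anything is lost by dynamic time-division multiple access (D-TDMA), in which at most one user is active at each state.

For the fading multiple-access channel without primary receivers, the optimality of D-TDMA under average power limits is due to Knopp and Humblet \cite{Knopp}. The capacity region was found in \cite{Tse}, and peak limits were added in \cite{Chen}. Zhang, Cui, and Liang \cite{ZCL} treated the cognitive multiple-access channel (C-MAC) and broadcast channel (C-BC). Their main theorem \cite[Theorem 3.1]{ZCL} says that D-TDMA remains optimal for the C-MAC when all constraints are LT, and gives the scheduling and power rules. Related work covers a single CR link \cite{Kang}, frequency division \cite{Gong}, and multiuser diversity \cite{Nekouei} (see also the surveys \cite{Survey}, \cite{Ribeiro}).

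The proof in \cite{ZCL}, which is the simplest earlier one known to us, rests on two general results of convex optimization. Strong duality under Slater's condition is invoked for a problem whose variable is a function of the fading state. The Karush-Kuhn-Tucker (KKT) conditions are then solved at each state. A third fact is used without proof, namely that an optimal policy exists, so that the policy assembled from the separate states meets the LT constraints. For integral functionals this is not a formal consequence of a zero duality gap (see, e.g., the examples with equality constraints in \cite{CM}).

In this paper, we remove the first two ingredients and obtain the third along the way. The contributions are as follows:
\begin{itemize}
\item For the C-MAC with LT constraints, one algebraic identity solves the problem at each state. We then minimize the resulting explicit function of the dual variables, or \emph{prices}. Raising one price cannot improve on the minimum, and this shows that the D-TDMA policy is feasible. Rescaling all prices cannot improve on it either, and this shows that the policy is optimal. The entire proof is Section \ref{sec:LTLT} with Appendices \ref{app:state} and \ref{app:price}.
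\item For the C-MAC with ST constraints and for the C-BC, the same identity and the same two price changes give the remaining theorems of \cite{ZCL}. A single linear test replaces the three further KKT systems solved there.
\end{itemize}

The theorems are those of \cite{ZCL}, whose numbering we keep. The pricing of the LT constraints and the observation that ties have probability zero are also taken from there. Our tools are classical as well. The identity is the Fenchel-Young inequality for the logarithm with its remainder kept, as in the Pythagorean identities of \cite{CM}. Certifying a feasible point by prices is Everett's argument \cite{Everett}. Reading a maximizer off the derivative of a value function is the envelope principle \cite{Danskin}, applied to integral functionals in, e.g., \cite{CM}. What we contribute is a short, complete proof assembled from these ideas, which assumes no result from these works.

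Section \ref{sec:model} fixes the model. Sections \ref{sec:MAC} and \ref{sec:BC} deal with the C-MAC and the C-BC, and Section \ref{sec:end} closes the paper.

\section{System Model}\label{sec:model}

We use the model of \cite{ZCL}. In the C-MAC, $K$ secondary users send to a base station (BS) with unit noise power, and there are $M$ primary receivers. User $k$ has power gain $h_k$ to the BS and $g_{km}$ to primary receiver $m$. The fading state $\alpha$ lists all the gains, which are independent and have continuous distribution functions. In particular, they may be taken to be positive. Statements about fading states are meant almost surely (a.s.), as in \cite{ZCL}. We write $h=(h_1,\ldots,h_K)$, $x^+=\max(x,0)$, $1/0=\infty$, and $e_n$ for the $n$-th unit vector.

A policy is a measurable map from $\alpha$ to a power vector $p\in[0,\infty)^K$. Its ergodic sum-rate, in nats, is
\begin{equation}
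R(p)=\E[\log(1+h\cdot p)].
\end{equation}
The transmit-power constraint (TPC) on each user $k$ and the interference-power constraint (IPC) at each receiver $m$ take the following forms, with positive limits:
\begin{align}
\text{LT-TPC:}&\quad \E[p_k]\le P_k^{\rm LT},\label{eq:LTTPC}\\
\text{ST-TPC:}&\quad p_k\le P_k^{\rm ST},\\
\text{LT-IPC:}&\quad \E\big[\textstyle\sum_k g_{km}p_k\big]\le\Gamma_m^{\rm LT},\label{eq:LTIPC}\\
\text{ST-IPC:}&\quad \textstyle\sum_k g_{km}p_k\le\Gamma_m^{\rm ST}.
\end{align}
One form of TPC and one form of IPC are imposed. The ergodic sum capacity $C_{\rm MAC}$ is the supremum of $R$ over the feasible policies.

We assume that $\E[\log(1+h_k)]<\infty$ for all $k$. This only excludes infinite capacity. Indeed, if it fails for user $k$, choose $T$ so that the event $\max_m g_{km}\le T$ has positive probability. Letting user $k$ alone transmit a small constant power on this event is a feasible D-TDMA policy of infinite rate.

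In the C-BC, the BS transmits with power $q$ and has gains $h_k$ to the users and $f_m$ to the primary receivers, under the same statistical assumptions. The TPC is $\E[q]\le Q^{\rm LT}$ or $q\le Q^{\rm ST}$. The IPC is $\E[f_mq]\le\Gamma_m^{\rm LT}$ or $f_mq\le\Gamma_m^{\rm ST}$. As in \cite{ZCL}, the sum-rate at a given state is
\begin{equation}\label{eq:BCrate}
\max_{p\ge0:\ \sum_kp_k=q}\log(1+h\cdot p),
\end{equation}
and $C_{\rm BC}$ is the supremum of its mean over the feasible $q$.

\section{Ergodic Sum Capacity for Fading Cognitive MAC}\label{sec:MAC}

We first prove the main theorem and then turn to the three cases that involve ST constraints.

\subsection{Long-Term Transmit-Power and Interference-Power Constraints}\label{sec:LTLT}

The constraints (\ref{eq:LTTPC}) and (\ref{eq:LTIPC}) all have the form $\E[a_n\cdot p]\le b_n$, where $b_n>0$ and $a_n$ is either $e_k$ or $(g_{1m},\ldots,g_{Km})$. Hence the problem to be solved is:
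\begin{problem}\label{prob:main}
\begin{align*}
\mathop{\mathtt{Max.}}_{p(\alpha)\ge0}\quad&R(p)\\
\mathtt{s.t.}\quad&\E[a_n\cdot p]\le b_n,\quad n=1,\ldots,K+M.
\end{align*}
\end{problem}

Give the constraints prices $\theta=(\lambda_1,\ldots,\lambda_K,\mu_1,\ldots,\mu_M)\ge0$ and put $c=\sum_n\theta_na_n$. A unit of power then costs user $k$
\begin{equation}
c_k=\lambda_k+\sum_{m=1}^M\mu_mg_{km}.
\end{equation}
At each state define
\begin{equation}\label{eq:v}
\ell_\theta(p)=\log(1+h\cdot p)-c\cdot p,\qquad v(\theta)=\sup_{p\ge0}\ell_\theta(p)\ge0.
\end{equation}
The dual function of \cite{ZCL} is
\begin{equation}\label{eq:D}
D(\theta)=\E[v(\theta)]+\theta\cdot b,
\end{equation}
and an \emph{optimal dual solution} is a minimizer of $D$ over $\theta\ge0$.

Let $\phi(x)=x-1-\log x$, with $\phi(0)=\infty$. This function is nonnegative and vanishes only at $x=1$. Expanding the right-hand side shows that, for every $y>0$,
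\begin{equation}\label{eq:id}
\boxed{\ \ell_\theta(p)=\phi(y)-\phi\big(y(1+h\cdot p)\big)+(yh-c)\cdot p.\ }
\end{equation}
The next two lemmas come from applying (\ref{eq:id}) with $y$ equal to
\begin{equation}
r=\min\{1,\ c_1/h_1,\ \ldots,\ c_K/h_K\}
\end{equation}
and to a multiple of $r$, respectively.

\begin{lemma}\label{lem:state}
For every $\theta\ge0$ we have $v(\theta)=\phi(r)$. If $r>0$, then a.s.\ a single user $i$ has the largest ratio $h_i/c_i$, and the only maximizer of $\ell_\theta$ is the vector $p^\theta$ given by
\begin{equation}\label{eq:rule}
p_i^\theta=\Big(\frac1{c_i}-\frac1{h_i}\Big)^+,\qquad p_j^\theta=0\quad(j\ne i).
\end{equation}
It satisfies $1+h\cdot p^\theta=1/r$ and $c\cdot p^\theta=1-r$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:state}.
\end{IEEEproof}

\begin{lemma}\label{lem:price}
The function $D$ attains a finite minimum. At every minimizer $\theta$, the policy $p^\theta$ is feasible and $\E[c\cdot p^\theta]=\theta\cdot b$.
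\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:price}.
\end{IEEEproof}

Now let $\theta$ minimize $D$. Every feasible policy $p$ has $\ell_\theta(p)\le v(\theta)$ and $\E[c\cdot p]\le\theta\cdot b$, so
\begin{equation}\label{eq:bound}
R(p)=\E[\ell_\theta(p)]+\E[c\cdot p]\le D(\theta).
\end{equation}
By the two lemmas, $p^\theta$ is feasible and attains equality. Conversely, equality forces $\ell_\theta(p)=v(\theta)$ a.s., and hence $p=p^\theta$ a.s. This proves the main theorem.

\begin{theorem}\label{thm:main}
Under the LT-TPC and the LT-IPC, D-TDMA achieves the ergodic sum capacity of the fading C-MAC. More precisely, optimal dual solutions exist, and for any one of them the following policy is the a.s.\ unique solution of Problem \ref{prob:main}. Select the user $i$ with the largest ratio $h_i/(\lambda_i+\sum_m\mu_mg_{im})$, give it the power
\begin{equation}
p_i^*=\left(\frac1{\lambda_i+\sum_m\mu_mg_{im}}-\frac1{h_i}\right)^+,
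\end{equation}
and keep all other users silent. Moreover, $C_{\rm MAC}=\min_{\theta\ge0}D(\theta)$.
\end{theorem}

\begin{remark}
The zero duality gap is a conclusion of this proof, not an input to it. No separating hyperplane and no compactness in a space of policies are needed, and the convexity of Problem \ref{prob:main} is never invoked. Slack constraints and zero prices require no separate treatment.
\end{remark}

\subsection{Long-Term Transmit-Power and Short-Term Interference-Power Constraints}

We begin with two lemmas that serve this subsection and the next two. The ST constraints confine $p$, at each state, to a compact polytope $\mathcal S$ that contains $0$ and does not depend on $h$. We keep the definitions (\ref{eq:v}) and (\ref{eq:D}), but take the supremum over $\mathcal S$ and price only the LT constraints that are present. The other prices are set to zero. To a point $p\in\mathcal S$ we attach
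\begin{equation}\label{eq:w}
y=\frac1{1+h\cdot p},\qquad w=yh-c.
\end{equation}

\begin{lemma}\label{lem:ST}
In each of the three cases with ST constraints:
\begin{itemize}
\item[(a)] A point $p$ maximizes $\ell_\theta$ over $\mathcal S$ if and only if it maximizes the linear function $z\mapsto w\cdot z$ over $\mathcal S$.
\item[(b)] For each $\theta$, the maximizer $p^\theta$ of $\ell_\theta$ is a.s.\ unique, and Lemma \ref{lem:price} remains true. Hence, by (\ref{eq:bound}), the a.s.\ unique optimal policy is $p^*=p^\theta$ for any minimizer $\theta$ of $D$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:ST}.
\end{IEEEproof}

From now on the prices minimize $D$. Under the ST-IPC, the most that user $i$ can transmit alone is
\begin{equation}
U_i=\min_m\Gamma_m^{\rm ST}/g_{im}.
\end{equation}
This minimum is a.s.\ attained at a single index, denoted by $m'$.

\begin{lemma}\label{lem:vertex}
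Suppose that the ST-IPC is imposed and $U_ie_i\in\mathcal S$. Let $w$ be a vector with $w_i\ge0$. Then $U_ie_i$ maximizes $w\cdot z$ over $\mathcal S$ if and only if $w_j/g_{jm'}\le w_i/g_{im'}$ for all $j\ne i$.
\end{lemma}
\begin{IEEEproof}
If these inequalities hold, then $w\cdot z\le(w_i/g_{im'})\sum_jg_{jm'}z_j\le w_iU_i$ on $\mathcal S$. If the $j$-th one fails, a small step from $U_ie_i$ in the direction $e_j/g_{jm'}-e_i/g_{im'}$ stays in $\mathcal S$ and increases $w\cdot z$.
\end{IEEEproof}

\begin{theorem}\label{thm:LTST}
Under the LT-TPC and the ST-IPC, the optimal policy has at most $M+1$ active users at a state. It has at most one if and only if some user $i$ meets one of the following conditions:
\begin{enumerate}
\item $1/\lambda_i-1/h_i\le U_i$, and $h_i/\lambda_i\ge h_j/\lambda_j$ for all $j\ne i$. Then $p^*=(1/\lambda_i-1/h_i)^+e_i$.
\item $1/\lambda_i-1/h_i>U_i$, and for all $j\ne i$,
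\begin{equation}\label{eq:cond2}
\frac{h_jg_{im'}-h_ig_{jm'}}{1+h_iU_i}\le\lambda_jg_{im'}-\lambda_ig_{jm'}.
\end{equation}
Then $p^*=U_ie_i$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:LTST}.
\end{IEEEproof}

\subsection{Short-Term Transmit-Power and Long-Term Interference-Power Constraints}

Here $\mathcal S$ is a box and $c_k=\sum_m\mu_mg_{km}$. At each state, relabel the users so that $\rho_k=h_k/c_k$ is nonincreasing in $k$. Put $T_k=1+\sum_{l\le k}h_lP_l^{\rm ST}$, with $T_0=1$.

\begin{theorem}\label{thm:STLT}
Under the ST-TPC and the LT-IPC, the optimal powers are
\begin{equation}\label{eq:greedy}
p_k^*=\min\big\{P_k^{\rm ST},\ (\rho_k-T_{k-1})^+/h_k\big\}.
\end{equation}
All active users except possibly the last transmit at their peak powers. For $K\ge2$, D-TDMA is optimal at a state if and only if $\rho_2\le1+h_1P_1^{\rm ST}$.
\end{theorem}
\begin{IEEEproof}
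See Appendix \ref{app:STLT}.
\end{IEEEproof}

\subsection{Short-Term Transmit-Power and Interference-Power Constraints}

There are now no prices, so $c=0$ and $w$ is a positive multiple of $h$.

\begin{theorem}
Let $K\ge2$. Under the ST-TPC and the ST-IPC, D-TDMA is optimal at a state if and only if some user $i$ has $U_i\le P_i^{\rm ST}$ and $h_i/g_{im'}\ge h_j/g_{jm'}$ for all $j\ne i$. Then $p^*=U_ie_i$.
\end{theorem}
\begin{IEEEproof}
If $xe_i$ is optimal, some IPC is tight, since otherwise another user could be switched on to raise the rate. Thus $x=U_i\le P_i^{\rm ST}$. By Lemmas \ref{lem:ST}(a) and \ref{lem:vertex}, such a point is optimal exactly when the stated ratio inequalities hold.
\end{IEEEproof}

\section{Ergodic Sum Capacity for Fading Cognitive BC}\label{sec:BC}

The four combinations of constraints can be handled together. An absent ST limit is read as $\infty$, and the price of an absent LT constraint as $0$.

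\begin{theorem}
For every combination of TPC and IPC, $C_{\rm BC}$ is achieved by serving only the user $i$ with the largest $h_i$, with power
\begin{equation}\label{eq:BC}
q^*=\min\bigg\{Q^{\rm ST},\ \min_m\frac{\Gamma_m^{\rm ST}}{f_m},\ \Big(\frac1{c}-\frac1{h_i}\Big)^+\bigg\}.
\end{equation}
Here $c=\lambda+\sum_m\mu_mf_m$, where $\lambda$ and the $\mu_m$ are optimal dual variables for the LT-TPC and the LT-IPC.
\end{theorem}
\begin{IEEEproof}
The maximum in (\ref{eq:BCrate}) equals $\log(1+q\max_kh_k)$ and is attained by giving all the power to user $i$. What remains is a one-user C-MAC with gains $\max_kh_k$ and $f_1,\ldots,f_M$, which satisfies the assumptions of Section \ref{sec:model}. By Theorem \ref{thm:main} or Lemma \ref{lem:ST}(b), its optimal power maximizes the concave function $\log(1+h_iq)-cq$ over the interval allowed by the ST constraints. This maximizer is (\ref{eq:BC}).
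\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}

We have derived the theorems of \cite{ZCL} from the identity (\ref{eq:id}) and two changes of the prices. Two features of the problem make general duality theory unnecessary. First, the constraint coefficients are nonnegative, so Fatou's lemma gives an inequality in exactly the direction needed for feasibility. Second, the rate is logarithmic, so one explicit rescaling shows that the priced budget is fully spent. Nothing in these two steps depends on the particular form of the vectors $a_n\ge0$, and they apply equally when further constraints of this type, such as an average sum-power limit, are added.

\appendices

\section{Proof of Lemma \ref{lem:state}}\label{app:state}

If $r=0$, some user has zero cost and $v(\theta)=\infty$. Otherwise take $y=r$ in (\ref{eq:id}). Since $rh_k\le c_k$ for all $k$, we get $\ell_\theta(p)\le\phi(r)$, with equality if and only if
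\begin{equation}\label{eq:equal}
1+h\cdot p=1/r,\qquad p_k=0\ \text{ whenever }\ c_k/h_k>r.
\end{equation}
A tie $c_j/h_j=c_k/h_k$ with $j\ne k$ determines $h_k$ from the other gains, so it has probability zero. Without ties, the only solution of (\ref{eq:equal}) is $p=(1/r-1)e_i/h_i$, which is (\ref{eq:rule}). Finally, (\ref{eq:equal}) gives $c\cdot p^\theta=r\,h\cdot p^\theta=1-r$.

\section{Proof of Lemma \ref{lem:price}}\label{app:price}

\emph{Existence.} The function $\theta\mapsto\phi(r)\in[0,\infty]$ is continuous, so $D$ is lower semicontinuous by Fatou's lemma. Also, $D(\theta)\ge\theta\cdot b\to\infty$ as $\|\theta\|\to\infty$. When all $\lambda_k=1$, we have $\phi(r)\le\log(1/r)\le\sum_k\log(1+h_k)$, so $D$ is finite there. Hence $D$ attains a finite minimum. Let $\theta$ be any minimizer. Since $D(\theta)<\infty$, we have $r>0$ a.s.

\emph{Raising one price.} For $t>0$ put
\[
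\Delta_t=\frac{v(\theta)-v(\theta+te_n)}{t}\ge0.
\]
The inequality $D(\theta+te_n)\ge D(\theta)$ says that $\E[\Delta_t]\le b_n$. Consider a state without ties. If $r=1$, then $\Delta_t=0=a_n\cdot p^\theta$. If $r<1$, then for small $t$ the price increase changes $r$ to $r+ta_{ni}/h_i$, so
\[
\lim_{t\downarrow0}\Delta_t=-\phi'(r)\frac{a_{ni}}{h_i}=\Big(\frac1r-1\Big)\frac{a_{ni}}{h_i}=a_n\cdot p^\theta.
\]
Fatou's lemma gives $\E[a_n\cdot p^\theta]\le b_n$. Thus $p^\theta$ is feasible.

\emph{Rescaling all prices.} For $s>0$, apply (\ref{eq:id}) with prices $s\theta$ and $y=sr$. The last two terms are again nonpositive, so
\begin{equation}\label{eq:scale}
v(s\theta)\le\phi(sr)=v(\theta)+(s-1)r-\log s.
\end{equation}
Put $Z=\E[r]+\theta\cdot b>0$ and choose $s=1/Z$. Then
\begin{equation}\label{eq:Z}
0\le D(s\theta)-D(\theta)\le(s-1)Z-\log s=-\phi(Z).
\end{equation}
Hence $Z=1$, that is, $\theta\cdot b=\E[1-r]=\E[c\cdot p^\theta]$.

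\section{Proof of Lemma \ref{lem:ST}}\label{app:ST}

(a) With $y$ and $w$ as in (\ref{eq:w}), the identity (\ref{eq:id}) gives $\ell_\theta(z)\le\phi(y)+w\cdot z$, with equality at $z=p$. This proves sufficiency. Necessity holds because $w$ is the gradient of $\ell_\theta$ at $p$ and $\mathcal S$ is convex.

(b) Maximizers exist by compactness. Fix all gains except $h_k=\exp(u)$. For each $p\in\mathcal S$, the value $\ell_\theta(p)$ is a smooth convex function of $u$. The supremum $v$ is therefore convex in $u$, and differentiable outside a countable set. At a point of differentiability, the function belonging to any maximizer $p$ touches $v$ from below, so
\begin{equation}\label{eq:share}
\frac{h_kp_k}{1+h\cdot p}=\frac{\partial v}{\partial u}.
\end{equation}
Since $h_k$ has no atoms and is independent of the other gains, (\ref{eq:share}) holds a.s.\ for every $k$. These $K$ numbers sum to $1-1/(1+h\cdot p)$, so they determine $h\cdot p$ and then $p$. Thus $p^\theta$ is a.s.\ unique. It is measurable by (\ref{eq:share}), since $v$ is a supremum over the rational points of $\mathcal S$.

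It remains to check the three steps of Appendix \ref{app:price}.

\emph{Existence.} The function $v$ is nonnegative and continuous in $\theta$. Under the LT-TPC, the earlier bound at $\lambda_k=1$ still holds. Under the ST-TPC, $v\le\log(1+\sum_kh_kP_k^{\rm ST})$, which is integrable. So $D$ attains a finite minimum as before.

\emph{Raising one price.} Let $z_t$ maximize $\ell_{\theta+te_n}$ over $\mathcal S$. From $v(\theta)\ge\ell_\theta(z_t)$ we get $\Delta_t\ge a_n\cdot z_t$. As $t\downarrow0$, every limit point of $z_t$ maximizes $\ell_\theta$, so $z_t\to p^\theta$ a.s. Hence $\liminf\Delta_t\ge a_n\cdot p^\theta$, and Fatou's lemma again gives feasibility.

\emph{Rescaling all prices.} Take $y$ and $w$ at $p^\theta$, and now define
\[
r=1-c\cdot p^\theta=y+w\cdot p^\theta.
\]
This is positive, because $w\cdot p^\theta\ge0$ by (a) and $0\in\mathcal S$. By (\ref{eq:id}) and (a),
\[
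v(s\theta)\le\phi(sy)+s\,w\cdot p^\theta=v(\theta)+(s-1)r-\log s.
\]
This is the bound (\ref{eq:scale}), so (\ref{eq:Z}) gives $\E[c\cdot p^\theta]=\theta\cdot b$.

\section{Proof of Theorem \ref{thm:LTST}}\label{app:LTST}

Suppose that more than $M+1$ users are active. Then some $d\ne0$ supported on them solves the $M+1$ equations $h\cdot d=0$ and $\sum_kg_{km}d_k=0$, $m=1,\ldots,M$. For small $\epsilon$, both points $p^*\pm\epsilon d$ lie in $\mathcal S$, and their values of $\ell_\theta$ average to $\ell_\theta(p^*)$. This contradicts uniqueness.

The best point of $\mathcal S$ on the $i$-th axis is $x_ie_i$, where $x_i=\min\{U_i,(1/\lambda_i-1/h_i)^+\}$. So D-TDMA is optimal exactly when one of these points passes the test of Lemma \ref{lem:ST}(a).

If $1/\lambda_i-1/h_i\le U_i$, the inequality is a.s.\ strict and no IPC is tight at $x_ie_i$. Since $w_ix_i=0$, the test is $w\le0$, that is,
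\[
h_j/\lambda_j\le1+h_ix_i=\max\{1,h_i/\lambda_i\}\quad\text{for all }j.
\]
Condition 1) implies this. Conversely, this gives condition 1) for user $i$ if $x_i>0$. If $x_i=0$, it says that all ratios are at most one, and condition 1) holds, with zero power, for the user with the largest ratio.

If $1/\lambda_i-1/h_i>U_i$, then $x_i=U_i$, $w_j=h_j/(1+h_iU_i)-\lambda_j$, and $w_i>0$. By Lemma \ref{lem:vertex}, the test is $w_jg_{im'}\le w_ig_{jm'}$ for all $j\ne i$, which is (\ref{eq:cond2}).

\section{Proof of Theorem \ref{thm:STLT}}\label{app:STLT}

Let $p$ be the vector in (\ref{eq:greedy}). Since $\rho_k-T_{k-1}$ is nonincreasing, its active users are $1,\ldots,x$ for some $x\ge0$. Note that $w_k$ has the sign of $\rho_k-1/y$.

If $x=0$, then $y=1$ and all $\rho_k\le1$, so $w\le0$. If $x\ge1$, every $k<x$ has $\rho_k\ge\rho_x>T_{x-1}\ge T_k$, so $p_k=P_k^{\rm ST}$. It follows that $1/y=\min\{\rho_x,T_x\}$. Hence $w_k\ge0$ for $k\le x$, and $w_x=0$ if $p_x<P_x^{\rm ST}$. For $k>x$ we have $\rho_k\le\rho_{x+1}\le\min\{\rho_x,T_x\}$, so $w_k\le0$.

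In both cases $p$ maximizes $w\cdot z$ over the box, and Lemma \ref{lem:ST} gives $p=p^*$. Finally, $x\le1$ if and only if $\rho_2\le T_1$.

\end{document}
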